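\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}[section]
\floatname{algorithm}{Algorithm}
\newcommand{\Cut}{\textsc{Cut}}
\newcommand{\sm}{\setminus}

\title{Fully dynamic recognition of circle graphs\\ and permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that circle graphs can be recognized dynamically in subpolynomial time. Our deterministic algorithm maintains a chord diagram of an $n$-vertex graph while edges are inserted and removed, and it rejects exactly those operations that would take the graph out of the class. Each operation costs $n^{o(1)}$ amortized time, and local complementations cost $O(\log n)$ time. The same bound on edge operations follows for permutation graphs. The best previous bound for permutation graphs was $O(n)$, and for circle graphs we know of nothing faster than recomputing from scratch. The algorithm reduces each edge operation to an amortized number $O(\log^2 n)$ of operations on a structure for bounded edge connectivity in sparse graphs.

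\vspace*{3mm}\noindent{\bf Keywords: dynamic recognition, circle graphs, permutation graphs, split decomposition, edge connectivity.}
\end{abstract}

\section{Introduction}

In the \emph{dynamic recognition problem} for a class of graphs, a representation of a member of the class has to be kept up to date while the graph is modified. A modification is carried out if the resulting graph is in the class, and it is rejected otherwise. We consider the \emph{edge-only fully dynamic} problem, in which the $n$ vertices are fixed and edges are inserted and removed in any order.

A \emph{circle graph} is the intersection graph of a family of chords of a circle. It is a \emph{permutation graph} if the chords can be drawn so that one additional chord crosses all of them. Proper interval graphs, proper circular-arc graphs, cographs and distance-hereditary graphs are all circle graphs.

Very fast dynamic algorithms are known for these last four classes. An edge operation takes $O(\log n)$ time for proper interval graphs, by the algorithm of Hell, Shamir and Sharan~\cite{HSS}, and Soulignac~\cite{Sou} extended this bound to proper circular-arc graphs. It takes $O(1)$ time for cographs~\cite{SS} and distance-hereditary graphs~\cite{TC,GP}. For permutation graphs, in contrast, the best bound is the $O(n)$ of Crespelle and Paul~\cite{CP}, first announced in 2005. Static recognition of circle graphs was brought from polynomial time~\cite{Bou,GSH} to quadratic time~\cite{Spi}, almost linear time~\cite{GPTC}, and recently linear time~\cite{PR}. We are not aware of any dynamic algorithm for the whole class. The obstacle is that a circle graph or a permutation graph may have exponentially many representations, described by independent choices at the nodes of a tree, and a single edge can force many of these choices to change at once.

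In this article we obtain:
\begin{itemize}
\item a deterministic fully dynamic recognition algorithm for circle graphs that maintains a chord diagram in $n^{o(1)}$ amortized time per edge operation, and $O(\log n)$ time per local complementation (Theorem~\ref{thm:main}), and
\item a deterministic fully dynamic recognition algorithm for permutation graphs that maintains a permutation model in $n^{o(1)}$ amortized time per edge operation (Corollary~\ref{cor:perm}).
\end{itemize}
The only ingredient that is not polylogarithmic is the edge connectivity structure of Jin and Sun~\cite{JS}, which we use as a black box.

We store a single chord diagram and no decomposition tree. To modify the pair $uv$, we first move an end of the chord $v$ greedily towards $u$, by rearrangements that preserve the graph. The structural part of the article shows that, after this, a constant number of further rearrangements suffice whenever the new graph is a circle graph. The amortized part shows that the greedy phase makes $O(\log n)$ moves per operation.

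Several ideas come from earlier work. Viewing a diagram as an Euler tour of a $4$-regular graph is classical, see~\cite{Bou}. Our rearrangements are the mutations of Chmutov and Lando~\cite{CL}. Our pure and mixed sets correspond to the states used for vertex insertion by Gioan et al.~\cite{GPTC}. The strategy of changing a representation lazily, and paying for it with a heavy path argument~\cite{ST}, follows the dynamic planarity algorithm of Holm and Rotenberg~\cite{HR}.

Section~\ref{sec:prelim} collects what we need about splits and diagrams, and Section~\ref{sec:ds} describes the data structure. Section~\ref{sec:basic} develops the basic procedures, which Section~\ref{sec:edge} combines into an edge operation. Section~\ref{sec:dynamic} bounds the amortized cost and states the main theorem. Section~\ref{sec:remarks} closes with a lower bound and some open problems.

\section{Preliminaries}\label{sec:prelim}

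We write $G\oplus uv$ for the graph obtained from $G$ by inserting the edge $uv$ if it is absent, and removing it if it is present. The \emph{local complementation} at $v$ complements the subgraph induced by the neighborhood $N_G(v)$. Two sets \emph{overlap} if they intersect and neither contains the other. Two subsets of $V(G)$ \emph{cross} if they overlap and their union is not $V(G)$. Throughout this section, $G$ is a connected graph with vertex set $V$.

\subsection{Splits}

Let $\emptyset\ne X\subsetneq V$. The \emph{frontier} of $X$ is the set of vertices of $X$ that have a neighbor outside $X$. We call $X$ a \emph{split} if all the vertices of its frontier have the same neighbors outside $X$. Equivalently, the adjacency matrix between $X$ and $V\sm X$ has rank $1$. In that case $V\sm X$ is a split too. A split is \emph{trivial} if it or its complement is a single vertex, and \emph{strong} if it crosses no split. To \emph{contract} a split is to remove all its vertices but one of its frontier. The splits of a disconnected graph are those of its components.

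Let $T$ be a tree whose set of leaves is $V$. The \emph{branches} of an inner node $z$ are the sets of leaves of the components of $T-z$. The two \emph{sides} of an edge of $T$ are defined likewise.

\begin{theorem}[\cite{Cun}, see also~\cite{GP}]\label{thm:tree}
If $|V|\ge3$, then there is a tree with leaves $V$, the \emph{split tree}, whose inner nodes have degree at least $3$ and are either \emph{prime} or \emph{degenerate}, such that:
\begin{enumerate}[(i)]
\item the strong splits are the sides of its edges;
\item the splits are these sides and the nonempty proper unions of branches of a degenerate node;
\item contracting the branches of a degenerate node gives a clique or a star, while contracting those of a prime node gives a graph with at least five vertices and only trivial splits.
\end{enumerate}
\end{theorem}

When a vertex $\rho$ is chosen as the \emph{root}, the strong splits that avoid $\rho$ are called \emph{clusters}. They form a rooted tree under inclusion. A cluster with at least two vertices corresponds to an inner node, and its \emph{children} are the branches of that node that avoid $\rho$. Every split that avoids $\rho$ is a cluster or a union of children of a degenerate cluster.

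\begin{lemma}\label{lem:strong}
Let $Z\subsetneq Y$ be splits. Then $Z$ is strong if and only if no split contained in $Y$ overlaps $Z$.
\end{lemma}
\begin{proof}
Overlapping subsets of $Y$ cross, which gives one implication. For the other, take a root outside $Y$ and suppose $Z$ is not strong. Then $Z$ is the union of at least two, but not all, of the children of a degenerate cluster. The split $Y$ contains a further child. The union of this child and one child inside $Z$ is a split that overlaps $Z$.
\end{proof}

\begin{lemma}\label{lem:component}
If $H$ is a component of $G-u$, then $V(H)$ is a strong split of $G$. With root $u$, no cluster other than $V\sm\{u\}$ strictly contains $V(H)$.
\end{lemma}
\begin{proof}
Every nonempty union of components of $G-u$ is a split. Let $X$ be a split that avoids $u$ and meets two components of $G-u$. Its frontier meets both, so $u$ is the only neighbor of $X$ outside $X$. Hence $X$ is a union of components. Both assertions follow.
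\end{proof}

\subsection{Chord diagrams}

A \emph{diagram} of $G$ is a circular word $W$ in which each vertex has two occurrences, called its \emph{letters}, such that two vertices are adjacent if and only if their letters alternate. Circle graphs are the graphs that have a diagram. A \emph{factor} is a sequence of consecutive letters, and $I^{-1}$ denotes the reverse of a factor $I$.

A \emph{gap} is the position between two consecutive letters; it \emph{joins} their two vertices. The \emph{tour graph} $F(W)$ is the $4$-regular multigraph on $V$ whose edges are the gaps. For $X\subseteq V$, a gap is \emph{inner} to $X$ if both of its letters belong to $X$, and it is a \emph{boundary gap} of $X$ if exactly one does. We write $\delta(X)$ for the set of boundary gaps.

For $\emptyset\ne X\subsetneq V$, the number $|\delta(X)|$ is twice the number of maximal factors formed by the letters of $X$. If there were only one such factor, then $G$ would be disconnected. Thus
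\begin{equation}\label{eq:four}
|\delta(X)| \text{ is even and at least } 4 .
\end{equation}
We call $X$ a \emph{share} of $W$ when $|\delta(X)|=4$. Its letters then form two factors $I$ and $J$. A share is a split, and its frontier consists of the vertices that have one letter in each factor.

A \emph{mutation} of $X$ replaces $(I,J)$ with $(I,J)$, $(J,I)$, $(I^{-1},J^{-1})$ or $(J^{-1},I^{-1})$. The result is again a diagram of $G$. Only the four boundary gaps of $X$ change in the tour graph. Moreover, any of the four ends of $I$ and $J$ can be moved to the place of any other by a mutation.

Given a partition of $V$ into shares, the \emph{quotient} of $W$ is obtained by replacing each factor of each part with a single letter. It is a diagram of the graph in which all the parts are contracted.

\begin{theorem}[\cite{Bou,GSH,Cou}]\label{thm:diagrams}
Every strong split of a connected circle graph is a share of each of its diagrams. A connected circle graph with at least five vertices and only trivial splits has a unique diagram, up to reversal.
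\end{theorem}

Hence the quotient by the branches of a prime node is the same in all diagrams, up to reversal. At a degenerate node, the quotient has the form $\pi\pi$ (a clique) or $c\,\pi\,c\,\pi^{-1}$ (a star with center $c$), for an ordering $\pi$. In both cases its tour graph is a cycle with doubled edges. So a nonempty proper union of branches is a share exactly when its branches are consecutive on this cycle, and we then call it a \emph{range}. Two consecutive elements of $\pi$ can be exchanged by a mutation. Therefore any two diagrams of a clique, or of a star, are related by mutations.

\section{The data structure}\label{sec:ds}

We keep one diagram for each component of the dynamic graph. Each diagram is stored in a balanced search tree with subtree sizes and reversal bits. Cutting, concatenating and reversing factors take $O(\log n)$ time, and so does finding the word and the position of a letter.

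The union of the tour graphs has $O(n)$ vertices and edges. We maintain a spanning forest of it, in $O(\log^2 n)$ amortized time per change~\cite{HLT}. The forest is stored in dynamic trees~\cite{ST}, so that the $i$-th vertex of a forest path is found in $O(\log n)$ time. We also keep the tour graphs, with loops dropped and gaps subdivided, in the following structure.

\begin{theorem}[\cite{JS}]\label{thm:js}
For every constant $c$, there is a deterministic structure for $n$-vertex graphs that inserts or removes an edge, or decides whether two given vertices are joined by $c$ edge-disjoint paths, in $n^{o(1)}$ time.
\end{theorem}

Let $\tau=\tau(n)\ge\log n$ bound the time of these operations for $c\le5$, on graphs with $O(n)$ vertices and edges. Thus $\tau=n^{o(1)}$, and a mutation costs $O(\tau\log n)$ time.

Let $S$ and $S'$ be disjoint nonempty sets of $O(1)$ vertices, in a tour graph to which $O(1)$ temporary changes may have been made. Let $\lambda(S,S')$ be the least value of $|\delta(Z)|$ over the sets $Z$ that contain $S$ and avoid $S'$. By submodularity, one of the minimizers contains all the others. If $\lambda(S,S')\le 4$, then the operation $\Cut(S,S')$ returns $\delta(Z)$ for this largest minimizer $Z$. Otherwise it reports that $\lambda(S,S')>4$.

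\begin{lemma}\label{lem:cut}
$\Cut(S,S')$ takes $O(\tau\log n)$ amortized time.
\end{lemma}
\begin{proof}
Join a temporary vertex to each member of $S$ by five paths, and do the same for $S'$. This gives $\min\{\lambda(S,S'),5\}$ in $O(\tau)$ time. A vertex $w\notin S'$ belongs to $Z$ if and only if $\lambda(S\cup\{w\},S')=\lambda(S,S')$, so membership in $Z$ is also tested in $O(\tau)$ time.

While the forest has a path from $S$ to $S'$, find a gap of $\delta(Z)$ on it by binary search. Remove this gap temporarily from the spanning forest structure only. After at most four rounds the gaps found separate $S$ from $S'$, so they are all of $\delta(Z)$.
\end{proof}

A share is stored as its two factors, which are read off from its boundary gaps. By~\eqref{eq:four}, four gaps bound a share if and only if their removal disconnects the tour graph. The spanning forest structure decides this.

\section{Basic manipulation of diagrams}\label{sec:basic}

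\subsection{Insertion of a chord}

In this part $W$ is a diagram of a connected graph $H$, and $N\subseteq V(H)$ is the intended neighborhood of a new chord.

An \emph{$N$-labeling} of $X\subseteq V(H)$ assigns a bit to each letter of $X$, so that the two letters of a vertex get different bits exactly when the vertex is in $N$. A \emph{defect} is a gap between letters with different bits. To \emph{switch} a set of vertices is to complement the bits of all its letters. Any two $N$-labelings of $X$ differ by switching some $Z\subseteq X$. Their defects then differ exactly at the gaps that join $Z$ to $X\sm Z$.

A labeling of $V(H)$ has an even number of defects. We say that $W$ \emph{accepts} $N$ if some $N$-labeling of $V(H)$ has at most two defects. A chord drawn between two different gaps has neighborhood $N$ if and only if these gaps are the defects of an $N$-labeling, and a labeling without defects exists only for $N=\emptyset$. Hence, adding to $H$ a vertex with neighborhood $N$ gives a circle graph if and only if some diagram of $H$ accepts $N$.

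\begin{lemma}\label{lem:test}
Suppose we are given an $N$-labeling of $V(H)$ by its set $D$ of $O(1)$ defects. Then $O(1)$ calls to $\Cut$ decide whether $W$ accepts $N$ and, if it does, find the defects of a labeling that has at most two.
\end{lemma}
\begin{proof}
We look for a set $Z$ with $|D\mathbin{\triangle}\delta(Z)|\le2$. Try every choice of the set $S$ of ends of $D$ that lie in $Z$, and let $S'$ be the remaining ends. This choice determines $D\sm\delta(Z)$. The smallest possible $\delta(Z)\sm D$ is empty if $S$ or $S'$ is empty. Otherwise it is a minimum cut between $S$ and $S'$ in $F(W)-D$.
\end{proof}

A share $X$ is \emph{pure} (for $N$) if it has an $N$-labeling without inner defects, and \emph{mixed} otherwise. It is \emph{ready} if it has an $N$-labeling with at most one inner defect.

\begin{lemma}\label{lem:pure}
Let $X$ be a share of $W$.
\begin{enumerate}[(i)]
\item $X$ is pure if and only if $N\cap X$ is empty or is the frontier of $X$. In particular, purity does not depend on the diagram.
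\item If $X$ is pure, then no $N$-labeling of $X$ has exactly one inner defect.
\item If $X$ is ready and $V(H)\sm X$ is pure, then $W$ accepts $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A labeling without inner defects is constant on each factor of $X$. The two constants are equal when $N\cap X$ is empty, and different when it is the frontier.

(ii) Such a labeling would differ from one without inner defects by switching a set $Z$ that is joined to $X\sm Z$ by exactly one gap. Then $|\delta(Z)|+|\delta(X\sm Z)|=6$, contrary to~\eqref{eq:four}.

(iii) Combine the two labelings. After switching $X$ if necessary, at most two of its four boundary gaps are defects. The total number of defects is at most three, and it is even.
\end{proof}

The next lemma shows that the interior of a ready part never needs to be changed.

\begin{lemma}\label{lem:assembly}
Let $z$ be an inner node of the split tree of $H$. Partition $V(H)$ into at least three ready shares of $W$, each of which is a branch of $z$ or, if $z$ is degenerate, a pure range. Suppose some diagram of $H$ accepts $N$. Then one such diagram is obtained from $W$ by first mutating unions of parts, only if $z$ is degenerate, and then mutating mixed parts.
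\end{lemma}
\begin{proof}
Let $H^+$ be $H$ with a new vertex whose neighborhood is $N$, and take a diagram of $H^+$. A pure range $R$ is a split of $H^+$, by Lemma~\ref{lem:pure}(i). Erase from the diagram all of $R$ except one frontier vertex, and replace the two letters of this vertex with the two factors that $R$ has in $W$. The result is again a diagram of $H^+$. Do this for each pure range of the partition, and then erase the new vertex. We get a diagram $W^*$ of $H$ with an $N$-labeling $s^*$ that has at most two defects. Every part is a share of $W^*$; for the branches this is Theorem~\ref{thm:diagrams}.

If some part has two inner defects under $s^*$, then its complement is pure, and $W$ itself accepts $N$ by Lemma~\ref{lem:pure}(iii). Otherwise each mixed part has exactly one inner defect under $s^*$, and each pure part has none by Lemma~\ref{lem:pure}(ii).

We can make the quotients of $W$ and $W^*$ equal. If $z$ is prime, it suffices to reverse $W^*$ if necessary. If $z$ is degenerate, both quotients are diagrams of the same clique or star, so it suffices to mutate unions of parts in $W$.

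Now label $W$ part by part. Give each factor of a pure part the bit that the corresponding factor has in $W^*$. For a mixed part, take a labeling with one inner defect. The four bits at the ends of its factors have odd sum, so one of them differs from the other three. The same holds for $s^*$. Mutate the part so that the exceptional end is where it is in $W^*$, and switch the part if necessary, so that all four bits agree with $s^*$. The resulting labeling has as many defects as $s^*$, both inside each part and between parts.
\end{proof}

\subsection{Exposure of a vertex}

Algorithm~\ref{alg:expose} grows a share around $v$, keeping a letter of $v$ at an end of one of its factors.

\begin{algorithm}
\caption{Exposure of $v$ towards $u$.}\label{alg:expose}
\textbf{Input:} a diagram $W$ of a connected graph, and vertices $u\ne v$.

\textbf{Output:} a share $X$ of the mutated diagram, with $v\in X$ and $u\notin X$, such that a letter of $v$ is incident with a boundary gap of $X$.
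\begin{enumerate}[\bf 1.]
\item Set $X:=\{v\}$.
\item While there is a \emph{candidate}, that is, a share $Z\supsetneq X$ with $u\notin Z$ and $\delta(Z)\cap\delta(X)\ne\emptyset$:
\item \qquad Choose a candidate $Z$ of maximum size and a gap $g\in\delta(Z)\cap\delta(X)$.
\item \qquad Mutate $X$ so that a letter of $v$ is incident with $g$, and set $X:=Z$.
\item Output $X$.
\end{enumerate}
\end{algorithm}

To find a largest candidate, let $S$ be the set of vertices of $X$ incident with $\delta(X)$. For each gap of $\delta(X)$, with outer end $y$, call $\Cut(S,\{y,u\})$. As $X$ is itself a minimizer, the call gives the largest share that contains $X$ and avoids $y$ and $u$. So one iteration costs $O(\tau\log n)$ time.

\begin{lemma}\label{lem:zigzag}
Let $X_0\subsetneq\dots\subsetneq X_k$ be the values of $X$ in Algorithm~\ref{alg:expose}, take $u$ as the root, and let $0\le i\le k-2$.
\begin{enumerate}[(i)]
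\item In the input diagram, no gap joins $X_i$ to a vertex outside $X_{i+2}$.
\item Some cluster $Z$ satisfies $X_i\subseteq Z\subseteq X_{i+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Only subsets of $X_i$ are mutated before $X_{i+2}$ is chosen. These mutations change neither $|\delta(X_{i+2})|$ nor the number of gaps from $X_i$ to the outside of $X_{i+2}$. If there were such a gap, then $X_{i+2}$ would have been a candidate when the smaller set $X_{i+1}$ was chosen.

(ii) If $X_i$ is not a cluster, then it is a range of children of a degenerate cluster $Z$. We are done if $Z\subseteq X_{i+1}$. Otherwise $X_{i+1}$ is a larger range of children of $Z$. It has a boundary gap in common with $X_i$, so it extends $X_i$ in only one direction along the doubled cycle. By maximality, it extends up to the branch that contains $u$. Thus $Z$ is a candidate in the next iteration, and $|X_{i+2}|\ge|Z|$. Since $Z$ is strong, $Z\subseteq X_{i+2}$.
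\end{proof}

\section{The impact of an edge}\label{sec:edge}

Insertions and removals are handled in the same way. Let $G'=G\oplus uv$.

Suppose first that $u$ and $v$ lie in different components, and write their diagrams as $uP$ and $Qv$. Then $QuvP$ is a diagram of the new component. We call this operation a \emph{link}.

In the rest of the section $u$ and $v$ lie in the same component, and we may assume that $G$ is connected. We use the following notation.
\begin{itemize}
\item $W$ and $X$ are the diagram and the share produced by Algorithm~\ref{alg:expose}.
\item $H$ is the component of $G-u$ that contains $v$, and $U=V(G)\sm V(H)$. By Lemma~\ref{lem:component} and Theorem~\ref{thm:diagrams}, $U$ is a share of $W$. Its factors are $I$ and $J$, and its frontier is $\{u\}$.
\item $W_H$ is the diagram of $H$ obtained by erasing $I$ and $J$, and $p$ and $q$ are the gaps of $W_H$ that they occupied.
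\item $N_0=N_G(u)\cap V(H)$ and $N=N_0\mathbin{\triangle}\{v\}$. We fix an $N_0$-labeling $s$ of $W_H$ whose defects are $p$ and $q$. Purity and readiness refer to $N$ unless we say otherwise.
\end{itemize}

The graph $G'$ is a circle graph if and only if some diagram of $H$ accepts $N$. Necessity follows by restriction to $V(H)\cup\{u\}$. Conversely, if an $N$-labeling has two defects, then inserting $I$ and $J$ at them gives a diagram of $G'$. If it has none, then $N=\emptyset$, and $U$ is a separate component of $G'$ with diagram $IJ$.

Algorithm~\ref{alg:edge} looks for such a diagram of $H$ among a constant number of them.

\begin{algorithm}
\caption{Insertion or removal of an edge inside a component.}\label{alg:edge}
\textbf{Input:} a diagram of a connected graph $G$, and vertices $u\ne v$.

\textbf{Output:} a diagram of each component of $G\oplus uv$ if this is a circle graph. Otherwise, a rejection and a diagram of $G$.
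\begin{enumerate}[\bf 1.]
\item Apply Algorithm~\ref{alg:expose} to obtain $W$ and $X$.
\item Remove $I$ and $J$ to obtain $W_H$. If $W_H$ accepts $N$, go to Step~6.
\item Let $M$ consist of $v$ and of the vertices incident in $W_H$ with $p$, $q$, or a gap of $\delta(X)$.
\item Call $\Cut(S,M\sm S)$ in $F(W_H)$ for all $\emptyset\ne S\subsetneq M$. Cut $W_H$ into \emph{pieces} at all the gaps returned, at $p$ and $q$, and at both sides of one letter of $v$.
\item Traverse the diagrams reachable from $W_H$ by mutations whose four boundary gaps lie between pieces, until one accepts $N$. If none does, restore $W$ and reject.
\item Insert $I$ and $J$ at the two defects found. If there are no defects, store $IJ$ separately.
\end{enumerate}
\end{algorithm}

Consider the implementation. To find $I$ and $J$, temporarily treat the two letters $u'$ and $u''$ of $u$ as different vertices of the tour graph. A set with two boundary gaps is then a factor that contains both letters or no letter of each vertex other than $u$. If such a factor avoids $v$, then it avoids all of the connected graph $H$. Hence $\Cut(\{u'\},\{v\})$ and $\Cut(\{u''\},\{v\})$ delimit $I$ and $J$.

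Complementing in $s$ the bit of one letter of $v$ gives an $N$-labeling with at most four defects, so Lemma~\ref{lem:test} applies in Step~2. There are $O(1)$ pieces, hence $O(1)$ diagrams in Step~5, and a depth-first search visits them all. The labeling just described is constant on each piece, so Lemma~\ref{lem:test} applies to each of these diagrams. Thus Steps 2--6 take $O(\tau\log n)$ time.

We turn to correctness. By Lemma~\ref{lem:component}, one of $X$ and $V(H)$ contains the other. If $V(H)\subseteq X$, then a letter of $v$ is incident with $p$ or $q$. Complementing its bit in $s$ shows that $W_H$ accepts $N$.

Suppose that $X\subsetneq V(H)$. By~\eqref{eq:four}, $X$ is a share of $W_H$ with the same factors as in $W$, so neither $p$ nor $q$ is inner to $X$. Complement in $s$ the bit of a letter of $v$ that is incident with $\delta(X)$. This shows that
\begin{equation}\label{eq:ready}
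\text{every share $B$ of $W_H$ with $v\in B\subseteq X$ is ready.}
\end{equation}
A single vertex is pure, so $W_H$ accepts $N$ if $|V(H)\sm X|=1$, by Lemma~\ref{lem:pure}(iii).

Therefore, if Step~3 is reached, then $X$ is a split of $H$ that misses at least two vertices. By Theorem~\ref{thm:tree}, the split tree of $H$ has an inner node $z$ such that $X$ is a union of branches of $z$, and at least two branches lie outside $X$. The next lemma is the reason why the greedy phase is enough.

\begin{lemma}\label{lem:key}
If $G'$ is a circle graph, then every branch of $z$ is ready in $W_H$.
\end{lemma}
\begin{proof}
The branch that contains $v$ is ready by~\eqref{eq:ready}. On any other branch, $s$ is an $N$-labeling. So suppose, for a contradiction, that $p$ and $q$ are both inner to a mixed branch $Y$. This branch lies outside $X$. Every share of $W_H$ that avoids $Y$ is also a share of $W$.

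If $z$ is degenerate, then $X$ has two different neighbors on the doubled cycle, and one of them, say $B$, is not $Y$. Then $X\cup B$ is a candidate, and Algorithm~\ref{alg:expose} would not have stopped. Hence $z$ is prime and $X$ is a branch. Moreover, no gap joins $X$ to $Y$, since otherwise $V(H)\sm Y$ would be a candidate. Let $K$ be the set of the other branches of $z$. All of them are pure.

Let $W^*$ be a diagram of $H$ with an $N$-labeling $s^*$ that has at most two defects. By Theorem~\ref{thm:diagrams}, we may assume that $W^*$ and $W_H$ have the same quotient at $z$. As $Y$ is mixed, \emph{at most one defect of $s^*$ is not inner to $Y$}. By Lemma~\ref{lem:pure}(ii), no branch in $K$ has an inner defect. Thus both $s$ and $s^*$ assign a bit to each letter of $K$ in the quotient. These two assignments differ by switching some $K_1\subseteq K$. Let $K_2=K\sm K_1$.

\emph{Case 1: $K_1$ or $K_2$ is empty.} After switching all of $V(H)$ if necessary, $s^*$ agrees with $s$ on $K$. Under $s$, the two letters that surround a factor of $X$ both carry the bit of that factor. These letters belong to $K$. So $s^*$ has an even number of defects along each factor of $X$, counting its two boundary gaps. At most one defect is available, so there is none. Then $s^*$ and $s$ give the same constant bit to corresponding factors of $X$. By the proof of Lemma~\ref{lem:pure}(i), $N\cap X=N_0\cap X$. This is false because $v\in X$.

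\emph{Case 2: both are nonempty.} Every gap between $K_1$ and $K_2$ is a defect of $s^*$, so there is at most one. In the quotient, $|\delta(K)|=8$, and hence $|\delta(K_1)|+|\delta(K_2)|\le10$. By~\eqref{eq:four} and symmetry, we may assume that $|\delta(K_1)|=4$. The quotient has only trivial splits, so $K_1$ is a single branch. At least three of its gaps go to $X$ or $Y$, so two go to the same one. This branch and $K_1$ together have at most four boundary gaps, so they form a nontrivial split of the quotient, a contradiction.
\end{proof}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:edge} is correct. It takes $O((k+1)\tau\log n)$ amortized time, where $k$ is the number of iterations of Algorithm~\ref{alg:expose}.
\end{lemma}
\begin{proof}
It remains to show that Step~5 succeeds when $G'$ is a circle graph. Call a branch of $z$ \emph{marked} if it meets $M$. At least three branches are marked: the one that contains $v$, and at least two that receive gaps of $\delta(X)$ from outside $X$.

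We claim that Step~4 cuts all the boundary gaps of each marked branch. Let $B$ be marked, and let $Z\supseteq B$ be the share found by $\Cut(M\cap B,M\sm B)$. It crosses no branch and misses vertices of two branches, so it is a union of branches. If $z$ is prime, then $Z=B$. If $z$ is degenerate, then $Z$ is the largest range in which $B$ is the only marked branch. Its boundary consists of the gaps through which it touches the previous and the next marked branch. As $B$ varies, this covers both sides of every marked branch, and the claim follows.

If $z$ is prime, partition $V(H)$ into the branches of $z$. If $z$ is degenerate, partition it into the marked branches and the maximal ranges of unmarked branches. A part that avoids $M$ is pure, as $s$ shows. All the other parts are ready by Lemma~\ref{lem:key}. So Lemma~\ref{lem:assembly} applies. By the claim, each mutation that it requires has its boundary gaps between pieces.
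\end{proof}

\section{Fully dynamic recognition}\label{sec:dynamic}

A single execution of Algorithm~\ref{alg:expose} may be long. In this section we prove that the number of iterations is $O(\log n)$ per operation in the amortized sense. Split trees and roots occur only in the analysis.

\subsection{A potential function}

Choose a root in each component. A \emph{corridor} is a pair of clusters $X\subsetneq X'$. Its \emph{middle} is $X'\sm X$. Its \emph{nodes} are the nodes of the split tree that correspond to the clusters $Z$ with $X\subsetneq Z\subseteq X'$. Two corridors are \emph{disjoint} if they have no common node.

A corridor is \emph{broken} if no gap joins $X$ to a vertex outside $X'$. Since $X$ and $X'$ are shares, this means that four gaps join the middle to $X$. Equivalently, four gaps join the middle to the outside of $X'$.

A \emph{partner} of a cluster $X'$ is a nonempty set $B$, disjoint from $X'$, such that $|B|\le|X'|$ and $X'\cup B$ is a split that avoids the root. A corridor $(X,X')$ is \emph{heavy} if $|X'|\le2|X|$ and $X'$ has a partner. Heaviness does not depend on the diagram. The role of the partner is to keep $X'$ strong when an edge changes elsewhere.

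The potential $\Phi$ is the maximum size of a family of pairwise disjoint corridors that are heavy and broken. Clearly $0\le\Phi\le n$.

\begin{lemma}\label{lem:log}
Let $w$ be a vertex that is not a root. A family of pairwise disjoint corridors has $O(\log n)$ members $(X,X')$ of each of the following kinds:
\begin{enumerate}[(a)]
\item $w\in X$ and the corridor is not heavy;
\item $w\in X'\sm X$ and the corridor is heavy;
\item $w\notin X'$, the cluster $X'$ has a partner, and all its partners contain $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The clusters that contain $w$ form a chain. Call such a cluster \emph{doubling} if it is at least twice as large as its child that contains $w$. There are at most $\log_2 n$ doubling clusters. Note also that disjoint corridors have different sets $X'$.

(a) These corridors follow one another along the chain, so at most $\log_2n$ of them have $|X'|>2|X|$. If $X'$ has no partner, then either it is the largest cluster, or its parent $Z$ satisfies $|Z\sm X'|>|X'|$ and is doubling.

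(b) Let $Z$ be the smallest cluster that contains $X$ and $w$. It is a node of the corridor. Its child that contains $w$ lies in the middle, so it has at most $|X|$ vertices. Hence $Z$ is doubling.

(c) Let $Z$ be the parent of $X'$ and let $B$ be a partner. Either $X'\cup B$ is a union of children of $Z$, or it contains $Z$, in which case $Z\sm X'$ is a partner too. So some partner is a union of children of $Z$. It contains $w$, and hence $Z$ is doubling.

It remains to see that each $Z$ arises at most twice. If $Z$ is prime, that partner is $Z\sm X'$, so $|X'|\ge|Z|/2$. If $Z$ is degenerate, every sibling of size at most $|X'|$ is a partner. Then $X'$ is the unique smallest child of $Z$ that avoids $w$.
\end{proof}

\begin{lemma}\label{lem:reroot}
Changing the root of a component changes $\Phi$ by $O(\log n)$.
\end{lemma}
\begin{proof}
Take an optimal family for the root $\rho$, and let $\rho'$ be the new root. Discard the members of kinds (b) and (c) for $w=\rho'$. A remaining corridor with $\rho'\notin X'$ is heavy and broken for $\rho'$ as well.

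Replace each corridor that has $\rho'\in X$ with $(V\sm X',V\sm X)$, where $V$ is the vertex set of the component. This is a broken corridor for $\rho'$ with the same nodes, and $\rho\in V\sm X'$. By (a), all but $O(\log n)$ of the replacements are heavy. So $\Phi$ decreases by at most $O(\log n)$, and the lemma follows by symmetry.
\end{proof}

\subsection{The cost of an operation}

\begin{lemma}\label{lem:drop}
Let $u$ be the root. If Algorithm~\ref{alg:expose} makes $k$ iterations, then it decreases $\Phi$ by at least $k/4-O(\log n)$.
\end{lemma}
\begin{proof}
Take an optimal family for the output diagram. In that diagram a gap joins $v$ to the outside of $X_k$, so no member $(X,X')$ has $v\in X$ and $X'\subseteq X_k$. Discard the members that have $v$ in the middle, which are $O(\log n)$ by Lemma~\ref{lem:log}(b). Discard also the member with $v\in X\subsetneq X_k\subsetneq X'$, if there is one. Each remaining member has $v\notin X'$ or $X_k\subseteq X$.

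If $v\notin X'$, then the strong split $X'$ is contained in or disjoint from each $X_i$, so its inner gaps were never changed. If $X_k\subseteq X$, then the gaps with both ends outside $X$ were never changed. In both cases the corridor was already broken in the input diagram.

By Lemma~\ref{lem:zigzag}(ii), there are clusters $Z_i$ with $X_i\subseteq Z_i\subseteq X_{i+2}$. By Lemma~\ref{lem:zigzag}(i), applied to $X_{i+2}$ and $X_{i+4}$, the corridor $(Z_i,Z_{i+4})$ is broken in the input diagram. The corridors $(Z_0,Z_4),(Z_4,Z_8),\dots$ are disjoint from one another and from the members that we kept. There are $k/4-O(1)$ of them, and all but $O(\log n)$ are heavy by Lemma~\ref{lem:log}(a). Adding the heavy ones to the family proves the lemma.
\end{proof}

An edge operation can create many new splits, all of which separate $u$ from $v$. The next lemma shows that they give rise to few broken corridors. For both $G$ and $G'=G\oplus uv$, we let $u$ be the root of its component. If $v$ lies in another component, we let $v$ be the root there.

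\begin{lemma}\label{lem:update}
A link, or Steps 2--6 of Algorithm~\ref{alg:edge}, increase $\Phi$ by $O(\log n)$.
\end{lemma}
\begin{proof}
A rejection changes nothing, so suppose that $G$ is replaced with $G'$. The new diagrams are obtained by cutting the old ones at $O(1)$ gaps and rearranging the resulting factors. Call a vertex \emph{touched} if it is $v$ or is incident with one of these gaps. In Algorithm~\ref{alg:edge}, the ends of $p$ and $q$ are touched.

Take an optimal family for $G'$. Discard the corridors whose middle contains a touched vertex, and those with $v\notin X'$ all of whose partners contain $v$. By Lemma~\ref{lem:log}, $O(\log n)$ corridors are discarded. For each remaining corridor, the gaps incident with its middle are unchanged.

Consider first a remaining corridor with $v\notin X'$, and let $B$ be a partner that avoids $v$. The graphs $G$ and $G'$ have the same splits among the sets that avoid both $u$ and $v$. Indeed, the adjacency matrix between such a set and its complement is the same in both graphs, and it has rank at least $2$ if the set meets two different components containing $u$ and $v$. So $X'\cup B$ is a split of both graphs, and by Lemma~\ref{lem:strong} both have the same clusters inside $X'$. Hence these corridors are pairwise disjoint, heavy and broken for $G$ too.

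It suffices to show that only $O(1)$ remaining corridors have $v\in X$. There are none if $v$ is a root of $G'$. There are none after a link either, because a gap then joins $v$ to $u$. So assume that $G$ and $G'$ are both connected, and use the notation of Section~\ref{sec:edge} for $H$, $W_H$, $p$, $q$, $N_0$, $N$ and $s$.

The corridors with $v\in X$ follow one another along a chain. Suppose that $(X,X')$ is neither the first nor one of the last three. By Lemma~\ref{lem:component}, $G'$ has clusters $X^\circ$ and $X''$ with
\[ v\in X^\circ\subsetneq X\subsetneq X'\subsetneq X''\subsetneq V(H). \]
Since $X''$ is a split of $G'$, the set $N\cap X''$ is empty or is the neighborhood in $X''$ of a vertex of $V(H)\sm X''$. So $G'$ and $H$ have the same splits inside $X''$. By Lemma~\ref{lem:strong}, $X$ and $X'$ are strong in $H$, and thus they are shares of $W_H$.

Put $A=X'\sm X$ and $Y=V(H)\sm X'$. The gaps incident with $A$ are the same in $W_H$ as in the new diagram. As the corridor is broken, they include all of $\delta(X)$ and $\delta(Y)$. Hence each of $p$ and $q$ is inner to $X$ or inner to $Y$. We show that every case is impossible.

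\emph{Case 1: both are inner to $Y$.} Then $X'$ is pure for $N_0$. It is also pure for $N$, being a split of $G'$. The sets $N_0\cap X'$ and $N\cap X'$ differ exactly in $v$, so the frontier of $X'$ in $H$ is $\{v\}$. Every frontier vertex of $X^\circ$ has the same neighbors outside $X'$ as $v$, so the frontier of $X^\circ$ is $\{v\}$ too. Thus $v$ is the only outside neighbor of $X'\sm X^\circ$ in $H$. This set is therefore a split of $H$, and it crosses the strong split $X$.

\emph{Case 2: both are inner to $X$.} Then $Y$ is pure for $N_0$, and hence for $N$. So $Y$ is a split of $G'$. It overlaps $X''$, and neither set contains $u$. Hence it crosses the strong split $X''$.

\emph{Case 3: one is inner to each.} Let $s'$ be the $N$-labeling of the new diagram whose defects are the places of $I$ and $J$. Neither $s$ nor $s'$ has a defect inner to $A$ or in $\delta(X)$. Add the bits of the four letters of $A$ at the gaps of $\delta(X)$, counted with multiplicity. The sum is odd for $s$, which has one defect inner to $X$. It is even for $s'$, which has none.

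On the other hand, $s$ and $s'$ differ on $A$ by switching a union of components of the subgraph that $A$ induces in the tour graph. So it is enough to show that each such component $K$ is joined to $X$ by an even number of gaps. If $K=A$, the number is $4$. Otherwise, since $|\delta(A)|=8$, we have $|\delta(K)|=4$ by~\eqref{eq:four}. Applying~\eqref{eq:four} to $K\cup X$ and $K\cup Y$ shows that $K$ has at most two gaps to each of $X$ and $Y$. So the number is $2$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that maintains a diagram of an $n$-vertex circle graph under edge insertions and removals, and rejects exactly the operations whose result is not a circle graph. Starting from the edgeless graph, it takes $n^{1+o(1)}$ time for initialization and $O(\tau(n)\log^2n)=n^{o(1)}$ amortized time per edge operation, whether accepted or rejected. A local complementation or an adjacency query takes $O(\log n)$ time.
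\end{theorem}
\begin{proof}
Each edge operation is a link or an execution of Algorithm~\ref{alg:edge}, and is correct by Lemma~\ref{lem:correct}. Concatenating the diagrams of the components gives a diagram of the graph.

Before an operation on $uv$, move the roots as Lemma~\ref{lem:update} requires. By Lemmas~\ref{lem:reroot}, \ref{lem:drop} and~\ref{lem:update}, an operation with $k$ iterations increases $\Phi$ by at most $O(\log n)-k/4$. Initially $\Phi=0$, and $\Phi$ is never negative. So $t$ operations make $O(t\log n)$ iterations in total, and the time bound follows from Lemma~\ref{lem:correct}.

The local complementation at $v$ reverses one of the two factors between the letters of $v$. This leaves the tour graph unchanged. It also preserves the components and their splits~\cite{Bou}, so it leaves $\Phi$ unchanged. An adjacency query compares the positions of four letters.
\end{proof}

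Since $\Phi\le n$, the algorithm can also start from given diagrams of the components of any circle graph, at an additional total cost of $n^{1+o(1)}$.

\begin{corollary}\label{cor:perm}
Permutation graphs can be recognized under edge insertions and removals in $n^{o(1)}$ amortized time per operation, deterministically, after $n^{1+o(1)}$ initialization time. The algorithm maintains two orderings of the vertices whose inverted pairs are the edges, and reports the positions of a vertex in $O(\log n)$ time.
\end{corollary}
\begin{proof}
Add a vertex $a$ adjacent to all the others. The diagrams of the enlarged graph are the words $a\,\pi_1\,a\,\pi_2^{-1}$, where $\pi_1$ and $\pi_2$ are orderings whose inverted pairs are the edges of the original graph. So the enlarged graph is a circle graph if and only if the original is a permutation graph. Build the initial star with $n$ links and apply Theorem~\ref{thm:main}.
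\end{proof}

\section{Further remarks}\label{sec:remarks}

Any structure with polylogarithmic time for the operations of Theorem~\ref{thm:js}, with $c\le5$, makes both of our algorithms polylogarithmic. In the other direction, $\Omega(\log n)$ amortized time is necessary in the cell probe model with words of $\Theta(\log n)$ bits. P\u{a}tra\c{s}cu and Demaine~\cite{PD} proved this bound for connectivity in disjoint unions of paths, which are permutation graphs. Two vertices at distance at most $3$ are detected in constant time. For any other pair, try the at most four ways of turning both into ends of paths by removing incident edges, and attempt to join them. Cycles of length at least $5$ are not permutation graphs, so some attempt is rejected exactly when the vertices were connected. The proof of Corollary~\ref{cor:perm} transfers the bound to circle graphs.

By a theorem of de Fraysseix~\cite{dF}, a bipartite graph is a circle graph if and only if it is a fundamental graph of a planar multigraph. A pivot is a composition of three local complementations. So Theorem~\ref{thm:main} also maintains a standard binary representation of a planar matroid under pivots and changes of single entries, rejecting the changes that destroy planarity.

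Our results leave several questions open. We do not handle the insertion or removal of a vertex together with its edges, which~\cite{CP} does in $O(n)$ time for permutation graphs. The natural target is $(d+1)\,n^{o(1)}$ time for a vertex of degree $d$. Our bounds are amortized, and a rejection comes with no certificate. Finally, circle graphs are one of two natural generalizations of proper circular-arc graphs. It would be interesting to obtain a comparable algorithm for the other, the class of all circular-arc graphs.

\end{document}
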